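# Fluence limits on population inversion in an $N$-level ladder with spontaneous emission

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the population that arbitrary laser pulses of given fluence can carry to the top of a decaying ladder, and find the best non-overlapping pulses explicitly. If emission removes the atom from the ladder, these pulses match every other control once their fluence is doubled, and the factor two is sharp. If emission repopulates the lower levels, their inversion error at high yield is optimal up to a universal constant.

---

Let an atom start in the ground state of a ladder $|1\rangle,\dots,|N\rangle$ whose adjacent transitions can be driven independently. We want a large inversion $I=\rho_{NN}-\rho_{11}$ at the final time $T$. In the rotating wave approximation,

$$
\dot\rho=-i[H,\rho]-\tfrac12\sum_k\Gamma_k\{|k\rangle\langle k|,\rho\}+\sum_{m<k}\gamma_{km}\rho_{kk}|m\rangle\langle m|,\tag{1}
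$$

$$
H=\sum_k\Delta_k(t)|k\rangle\langle k|+\sum_{n=1}^{N-1}\big(i\Omega_n(t)|n+1\rangle\langle n|+\text{h.c.}\big).
$$

Level $k$ decays to level $m<k$ at rate $\gamma_{km}$ and out of the ladder at rate $\kappa_k$. Thus $\Gamma_k=\kappa_k+\sum_m\gamma_{km}$, with $\Gamma_1=0$. We call the ladder *open* if all $\gamma_{km}$ vanish. For any ladder, deleting the last term of (1) gives an open one. Its $\rho_{NN}$ is the probability of arriving without emitting a photon, which is a lower bound on the true $\rho_{NN}$.

Arbitrarily short pulses avoid all loss, so the fields must be constrained. We require only

$$
\int_0^T|\Omega_n|^2dt\le F_n ,
$$

where $F_n>0$. The fluence of laser $n$ is proportional to $F_n/d_n^2$, with $d_n$ the transition dipole moment. Shapes, phases, detunings and $T$ are free, and all optima are suprema over finite $T$. A control is *sequential* if the lasers act one at a time in the order $1,\dots,N-1$.

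Without decay, sequential pulses with $\int\Omega_n\,dt=\pi/2$ invert the ladder completely. Schirmer, Greentree and Solomon [1] simulated this scheme for four decaying levels of rubidium and proposed a rule of thumb for the pulse lengths. This leaves open which pulses are best, and how much could be gained by overlapping them, as in stimulated Raman adiabatic passage (STIRAP) [2].

For bounded peak amplitude, Yuan *et al.* [3] solved open chains of three and four levels and bounded longer chains by the four-level value. They showed that perfect transfer is impossible if two adjacent levels decay. The fluence problem has been treated for dissipative two-level systems [4], for three lossless levels [5], and for three levels with loss included to first order [6]. Recent pulse shaping for longer chains handles decay numerically [7]. We know of no earlier fluence bound for general $N$ and arbitrary decay rates.

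Our results use one function. For $a,b\ge0$, $\lambda>0$ and $0\le\varphi\le1$, put

$$
v=a(1-\varphi)+b\varphi,\qquad \sigma=\varphi(1-\varphi),\qquad \xi=\operatorname{arsinh}\sqrt{\frac{v}{4\lambda\sigma}},
$$

$$
\ln G(F;a,b)=\inf_{\lambda>0}\Big[\frac F\lambda-2\int_0^1\xi\,d\varphi\Big].\tag{2}
$$

Clearly $G(F;0,0)=1$. If $a+b>0$, differentiation shows that the minimizer is the unique solution of

$$
F=\lambda\int_0^1\sqrt{\frac{v}{v+4\lambda\sigma}}\,d\varphi ,\tag{3}
$$

whose right side increases from $0$ to $\infty$. The associated resonant pulse is

$$
\Omega=\sqrt{\lambda v(\varphi)},\qquad \dot\varphi=\sqrt{v(v+4\lambda\sigma)},\qquad \varphi:0\to1 .\tag{4}
$$

By (3), it has $\int\Omega^2dt=F$. Its length is the elliptic integral $\int_0^1[v(v+4\lambda\sigma)]^{-1/2}d\varphi$. Its area $\int_0^1(v/\lambda+4\sigma)^{-1/2}d\varphi$ is less than $\pi/2$. If $a=0$ or $b=0$, it has an exponential tail that can be cut off at arbitrarily small cost. If $a=b=0$, we use instead a slow pulse of area $\pi/2$.

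Write $P(\mathbf F)$ for the supremum of $\rho_{NN}(T)$ over all controls, and define

$$
S(\mathbf F)=\prod_{n=1}^{N-1}G(F_n;\Gamma_n,\Gamma_{n+1}).
$$

**Theorem 1.**

(a) *For every ladder and every splitting $\kappa_k=a_k+b_k$ into nonnegative parts,*

$$
P(\mathbf F)\le\prod_{n=1}^{N-1}G(F_n;a_n,b_{n+1}).\tag{5}
$$

(b) *The sequence of pulses (4) with $(a,b)=(\Gamma_n,\Gamma_{n+1})$ gives $\rho_{NN}\ge S(\mathbf F)$. In an open ladder, $S(\mathbf F)$ is exactly the sequential optimum.*

(c) *In an open ladder,*

$$
S(\mathbf F)\le P(\mathbf F)\le S(2\mathbf F).
$$

*For each $N\ge3$, the factor $2$ cannot be replaced by a smaller constant.*

No weak-decay approximation is involved. For ladders with repopulation, let

$$
\ell_n=\int_0^{\pi/2}\!\sqrt{\Gamma_n\cos^2\theta+\Gamma_{n+1}\sin^2\theta}\;d\theta,\qquad \Lambda=\sum_{n=1}^{N-1}\frac{\ell_n^2}{F_n}.
$$

The Minkowski and Cauchy–Schwarz inequalities place $\ell_n^2$ between $\Gamma_n+\Gamma_{n+1}$ and $\pi^2(\Gamma_n+\Gamma_{n+1})/8$.

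**Theorem 2.** *Let $0<\Gamma_{\min}\le\Gamma_k\le\Gamma_{\max}$ for $k\ge2$, with arbitrary branching ratios, and set $\delta=(4\Lambda\Gamma_{\max}/\Gamma_{\min})^{1/3}$. Every control satisfies*

$$
1-I\ \ge\ 1-\rho_{NN}\ \ge\ (1-5\delta)\,\Lambda/8 .
$$

*The pulses of Theorem 1(b) achieve $1-I\le2(1-e^{-\Lambda})\le2\Lambda$.*

In particular, $\Lambda<\ln2$ guarantees inversion. At high yield, sequential pulses with $16+o(1)$ times the fluence match the inversion of any control, for every $N$.

We first record three properties of $G$:

$$
G(F;\tfrac a2,\tfrac b2)=G(2F;a,b),\qquad G(F_n;\Gamma_n,\Gamma_{n+1})\ge e^{-\ell_n^2/F_n},\tag{6}
$$

$$
G(F;0,b)=G(F;b,0)=\frac F{F+b}.\tag{7}
$$

The first follows by rescaling $\lambda$. For the second, use $\operatorname{arsinh}x\le x$ and $\varphi=\sin^2\theta$. The bracket in (2) is then at least $F_n/\lambda-2\ell_n/\sqrt\lambda\ge-\ell_n^2/F_n$. For (7), equation (3) gives $\lambda=F(F+b)/b$. We then integrate $\partial_F\ln G=1/\lambda$, using $G\to1$ as $F\to\infty$.

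The key step is that $G$ also bounds a two-level system in which only part of each population takes part in the dynamics. The idea of such a relaxation comes from work on spin transfer [8], and was also used in [3].

**Lemma.** *Suppose that $X(0)=M$, $Y(0)=0$, $\int|\Omega|^2dt\le F$, and*

$$
\dot X=-j-ap,\quad \dot Y=j-b\tilde p,\quad 0\le p\le X,\quad 0\le\tilde p\le Y,\quad j\le2|\Omega|\sqrt{p\tilde p}.
$$

*Then $Y(t)\le M\,G(F;a,b)$ for all $t$. For a two-level system with loss rates $a,b$, the pulse (4) attains this bound.*

*Proof.* Since $X+Y\le M$, the cases $M=0$ and $a=b=0$ are trivial. Otherwise fix $\lambda$ by (3), and for $X,Y>0$ define

$$
W(X,Y)=\max_{0\le\varphi\le1}\Big[(1-\varphi)\ln\frac X{1-\varphi}+\varphi\ln\frac Y\varphi-2\int_\varphi^1\xi\Big].
$$

Taking $\varphi=1$ shows that $W\ge\ln Y$.

The $\varphi$-derivative of the bracket is $\ln(Y/X)-\ln r^2$, where $r=\sqrt{\varphi/(1-\varphi)}\,e^{-\xi}$. This function satisfies

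$$
\frac\varphi r-(1-\varphi)r=\sqrt{\frac v\lambda},\qquad \frac\varphi r+(1-\varphi)r=\sqrt{\frac v\lambda+4\sigma}.\tag{8}
$$

Add these equations and divide by $\varphi$. Both $v/\varphi^2$ and $\sigma/\varphi^2$ decrease, so $r$ increases strictly from $0$ to $\sqrt{\lambda/b}$. The maximizer is therefore unique. It solves $r(\varphi)^2=Y/X$ if $Y/X<\lambda/b$, and it is $\varphi=1$ otherwise. Hence $W$ is $C^1$, with $W_X=(1-\varphi)/X$ and $W_Y=\varphi/Y$. In both cases,

$$
0\le W_Y-W_X\le\sqrt{\frac{v}{\lambda XY}},
$$

and by (8) the upper bound is an equality when $\varphi<1$.

Put $u=p/X$ and $w=\tilde p/Y$. As $u,w\in[0,1]$, we have $a(1-\varphi)u+b\varphi w\ge vuw$. Therefore

$$
\dot W=(W_Y-W_X)j-a(1-\varphi)u-b\varphi w\le2|\Omega|\sqrt{\frac{vuw}{\lambda}}-vuw\le\frac{|\Omega|^2}{\lambda}.\tag{9}
$$

Apply (9) to $X+\eta$ and $Y+\eta$ with $\eta>0$, which obey the same differential equations and inequalities. This gives $\ln Y(t)\le W(M+\eta,\eta)+F/\lambda$. At an interior maximizer,

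$$
W=\ln\frac X{1-\varphi}-2\varphi\xi-2\int_\varphi^1\xi=\ln\frac Y\varphi+2(1-\varphi)\xi-2\int_\varphi^1\xi .\tag{10}
$$

So $W(M+\eta,\eta)\to\ln M-2\int_0^1\xi$ as $\eta\to0$, which proves the bound.

For attainment, the amplitudes obey $\dot x_1=-\Omega x_2-ax_1/2$ and $\dot x_2=\Omega x_1-bx_2/2$. Their ratio $x_2/x_1$ solves

$$
\dot r=\Omega(1+r^2)+\tfrac12(a-b)r .
$$

Under (4), equations (8) read $\varphi/r-(1-\varphi)r=\Omega/\lambda$ and $\dot\varphi=\Omega[\varphi/r+(1-\varphi)r]$. Differentiate the first, using $\dot\Omega/\lambda=(b-a)\dot\varphi/(2\Omega)$. This shows that $r(\varphi(t))$ solves the same Riccati equation, with the same initial value $0$. Thus $\varphi(t)$ is the maximizer for $(X,Y)=(x_1^2,x_2^2)$. Since $u=w=1$ and $\Omega^2=\lambda v$, equality holds throughout (9). By (10), $W=\ln Y$ at the end of the pulse. ∎

*Proof of Theorem 1.* Let $p_k=\rho_{kk}$. Let $j_n$ be the net current from the levels $\le n$ to the levels $>n$, that is, the coherent current minus the decays across this cut. As in current-based speed limits [9], positivity of $\rho$ bounds the current:

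$$
\dot p_k=j_{k-1}-j_k-\kappa_kp_k,\qquad j_n\le2|\Omega_n|\sqrt{p_np_{n+1}},\qquad j_0=j_N=0.\tag{11}
$$

Summing the first relation over $k>n$ and integrating shows that $\int_0^tj_n\ge0$. Define

$$
Y_k(t)=p_k+\int_0^t(j_k+a_kp_k),\qquad M_k=\max_{[0,T]}Y_k,\qquad X_k=M_k-Y_k+p_k .
$$

Then $Y_1\equiv1$, $Y_k\ge p_k$ and $X_k\ge p_k$. Also $X_n(0)=M_n$, $Y_{n+1}(0)=0$, and

$$
\dot X_n=-j_n-a_np_n,\qquad \dot Y_{n+1}=j_n-b_{n+1}p_{n+1}.
$$

The Lemma gives $M_{n+1}\le M_nG(F_n;a_n,b_{n+1})$. Since $M_1=1$ and $p_N(T)\le M_N$, this proves (a). The inequality is a time-dependent analogue of the rule that efficiencies multiply along a cascade of passive networks.

For a sequential control, the emission-free amplitude of $|N\rangle$ is a product of $N-1$ two-level transfer amplitudes. The Lemma then gives (b).

The inequalities in (c) follow from (a), (b) and (6) with $a_k=b_k=\Gamma_k/2$.

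For sharpness, let only level 2 decay, at rate $\Gamma$, and put $D=F_1+F_2$. Apply the coincident pulses

$$
\Omega_n=\tfrac12\sqrt{F_nD}\,\operatorname{sech}(Dt/2),\qquad n=1,2,\tag{12}
$$

which have $\int\Omega_n^2dt=F_n$. This is the Rosen–Zener model for the bright state [10]. With $h=1+\tanh(Dt/2)$, substitution verifies the solution

$$
x_1=1-\frac{F_1h}{\Gamma+D},\qquad x_2=\frac{\sqrt{F_1D}}{\Gamma+D}\operatorname{sech}\frac{Dt}2,\qquad x_3=\frac{\sqrt{F_1F_2}\,h}{\Gamma+D}.
$$

Level 3 receives the population $4F_1F_2/(\Gamma+D)^2$, and slow pulses carry it to level $N$ without loss. For $F_1=F_2=F$ this population is $[2F/(2F+\Gamma)]^2$, which equals $S(2\mathbf F)$ by (7). Since $S(c\mathbf F)$ increases strictly with $c$, no smaller factor works. ∎

The bound (5) is in fact attained for the whole class of chains that [3] identified as allowing perfect transfer.

**Corollary.** *In an open ladder in which no two adjacent levels both decay, $P(\mathbf F)=\prod_{\Gamma_k>0}\eta_k$. Here $\eta_N=F_{N-1}/(F_{N-1}+\Gamma_N)$, and for $k<N$, with $f=\min(F_{k-1},F_k)$,*

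$$
\eta_k=\begin{cases}\dfrac{4F_{k-1}F_k}{(\Gamma_k+F_{k-1}+F_k)^2},&|F_{k-1}-F_k|\le\Gamma_k,\\[2ex] \dfrac{f}{f+\Gamma_k},&\text{otherwise.}\end{cases}
$$

*Proof.* By (7), a decaying level $k<N$ contributes the factor $F_{k-1}F_k/[(F_{k-1}+b_k)(F_k+a_k)]$ to (5). Its minimum over $a_k+b_k=\Gamma_k$ is $\eta_k$. The pulses (12) attain $\eta_k$, provided that in the second case we lower the larger of $F_{k-1},F_k$ to $f+\Gamma_k$. Apply these pulse pairs in succession, and use (4) on the remaining transitions. ∎

If all decays return to the ladder, (5) is trivial, because an atom that has emitted may be excited again. In that case we measure the damage by the loss of purity.

*Proof of Theorem 2.* The achievability claim follows from $I\ge2\rho_{NN}-1$, Theorem 1(b) and (6).

For the converse, put $\varepsilon=1-\rho_{NN}(T)$. We may assume $\delta<1/5$ and $\varepsilon\le\Lambda$, since otherwise there is nothing to prove. Let $z=1-\operatorname{tr}\rho^2$ and $q_n=\sum_{k>n}p_k$. From (1),

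$$
\dot z=2\sum_k\Gamma_k(\rho^2)_{kk}-2\sum_{m<k}\gamma_{km}p_kp_m .
$$

The matrix $\rho-\rho^2$ is positive with trace at most $z$, and $\sum_m\gamma_{km}p_m\le\Gamma_k(1-q_{k-1})$. Hence

$$
\dot z\ge2U-2\Gamma_{\max}z,\qquad U=\sum_{k\ge2}\Gamma_kp_kq_{k-1}\ge\tfrac12\Gamma_{\min}q_1^2 .
$$

Let $t_0$ be the last time at which $q_1=\delta$. On $[t_0,T]$ we have $U\ge\Gamma_{\min}\delta^2/2$. Wherever $z\le2\Lambda$ in this interval, it follows that $\Gamma_{\max}z\le\delta U$, and so $\dot z\ge2(1-\delta)U>0$. Now $z(T)\le1-(1-\varepsilon)^2<2\Lambda$. Going backward from $T$, we conclude that $z<2\Lambda$ on all of $[t_0,T]$. Therefore

$$
(1-\delta)\int_{t_0}^TU\,dt\le\tfrac12z(T)\le\varepsilon.\tag{13}
$$

Next we share $U$ among the transitions. Since $q_{n-1}\ge q_n$,

$$
U\ge\sum_nU_n,\qquad U_n=\tfrac12q_n(\Gamma_np_n+\Gamma_{n+1}p_{n+1}).
$$

Put $g_n(q)=\sqrt{\Gamma_n+\Gamma_{n+1}q/(1-q)}$. The inequalities $p_{n+1}\le q_n$ and $p_n\le1-q_n$ give $U_n\ge\frac12p_np_{n+1}g_n(q_n)^2$. By (11), $\dot q_n\le j_n$, so

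$$
g_n(q_n)\,\dot q_n\le|\Omega_n|\sqrt{8U_n}.
$$

We have $q_n(t_0)\le\delta$ and $q_n(T)\ge1-\Lambda$. Integrate from $t_0$ until $q_n$ first reaches $1-\Lambda$, and apply Cauchy–Schwarz:

$$
8F_n\int_{t_0}^TU_n\,dt\ge\Big(\int_\delta^{1-\Lambda}g_n\,dq\Big)^2.\tag{14}
$$

Because $g_n$ increases, $\int_0^\delta g_n\le\delta\int_0^1g_n$. Chebyshev's integral inequality also gives $\ell_n=\int_0^1g_n\,dq/(2\sqrt q)\le\int_0^1g_n$. Finally $g_n\le\ell_n/\sqrt{1-q}$, so $\int_{1-\Lambda}^1g_n\le2\sqrt\Lambda\,\ell_n\le\delta\ell_n$. The integral on the right of (14) is thus at least $(1-2\delta)\ell_n$. Summing over $n$ and using (13),

$$
\varepsilon\ge(1-\delta)(1-2\delta)^2\Lambda/8\ge(1-5\delta)\Lambda/8. \qquad ∎
$$

These results give a simple design rule when every excited level decays and only the total fluence $\sum_nF_n/d_n^2$ is limited. By (2), $\ln G$ is concave in $F$ with slope $1/\lambda$, so $S$ is largest when $\lambda_n\propto d_n^2$. The intensity $\Omega_n^2/d_n^2$ is then continuous from one pulse to the next. At the moment when the population is handed on through level $k$, it is proportional to $\Gamma_k$.

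For the scheme of [1], repopulation can be included exactly to first order. Take consecutive nonnegative resonant pulses of area $\pi/2$. Let $\theta$ be the area accumulated within the current pulse, and write $c=\cos\theta$, $s=\sin\theta$. Expanding (1) once in the dissipator, we find that each emission costs one minus the inversion that the remaining lossless evolution produces from the state after the jump.

During pulse $n\ge2$, that inversion is $-1$ after a jump to level 1, $c^2$ after a jump to level $n$, and $0$ otherwise. During pulse 1, it is $c^2-s^2$ after a jump to level 1. The dissipator has norm at most $2\Gamma_{\max}$ with respect to the trace norm, so Duhamel's formula gives

$$
\Big|1-I-\sum_n\int_{\text{pulse }n}V_n\,dt\Big|\le2(\Gamma_{\max}T)^2,
$$

where

$$
V_1=\kappa_2s^2+2\gamma_{21}s^4,\qquad V_n=(\Gamma_n+\gamma_{n1})c^2+(\Gamma_{n+1}+\gamma_{n+1,1})s^2-\gamma_{n+1,n}s^2c^2\quad(n\ge2).
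$$

By Cauchy–Schwarz, $F_n\int V_n\,dt\ge(\int_0^{\pi/2}\sqrt{V_n}\,d\theta)^2$, with equality for $\Omega_n^2\propto V_n$. For square pulses of lengths $\Delta t_n$, the first-order loss is $\sum_n\bar V_n\Delta t_n$, where $\bar V_n$ is the average over $\theta$. At fixed total fluence it is least for $\Delta t_n\propto1/(d_n\sqrt{\bar V_n})$.

As an illustration, round the rubidium lifetime ratios quoted in [1] to $1:3:4$, and let each level decay to the one below. Then

$$
(\bar V_1,\bar V_2,\bar V_3)=\Gamma_2\,\big(\tfrac34,\tfrac98,\tfrac{25}{96}\big).
$$

At fixed $T$ alone, shifting time to the third pulse always lowers the first-order loss, which accounts for the trend seen in [1]. At fixed total fluence, the optimum is $d_1\Delta t_1:d_2\Delta t_2:d_3\Delta t_3\approx1:0.82:1.70$. Shaping the first pulse removes up to a further third of its first-order loss.

In summary, overlapping, detuning or chirping the pulses can save at most half the fluence needed for emission-free transfer, however long the ladder is. With repopulation, the optimal inversion error at high yield is of order $\sum_n(\Gamma_n+\Gamma_{n+1})/F_n$, and explicit sequential pulses achieve this order. We do not claim that the constants in Theorem 2 are sharp. When adjacent levels decay, the unrestricted optimum is bracketed by our bounds but not determined exactly.
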